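\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

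\title[Optimal singularity removal rigidity]{An optimal singularity removal rigidity theorem for stable minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma^n$, $n\ge3$, be a connected, strongly stable, immersed minimal hypersurface in an asymptotically flat manifold of order $\tau>n-2$ with arbitrary ends, and suppose that the ambient scalar curvature is nonnegative along $\Sigma$. We prove that if the singular set of $\Sigma$ has zero $(n-2)$-dimensional measure, then it is removable and $\Sigma$ is a totally geodesic $\R^n$. The statement is false for singular sets of finite $(n-2)$-dimensional measure. This removes the hypotheses on dimension, spin, shielding, isolated singularities and area-minimization from a theorem of He, Shi and Yu.

The result is the equality case of a sharp inequality between the second variation of $\Sigma$ and its ADM mass, which holds in every complete ambient manifold.
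\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singularity removal rigidity}

In Schoen's inductive proof of the positive mass theorem \cite{Sch89}, one meets minimal hypersurfaces that are stable under variations tending to a constant at infinity. Such hypersurfaces are called strongly stable. Under nonnegative scalar curvature they are rigid, as Carlotto \cite{Car16} and Eichmair--Koerber \cite{EK23} showed in ambient dimension at most seven.

He, Shi and Yu found that this rigidity also excludes singularities. Their main result \cite[Theorem 1.1]{HSY26} concerns a strongly stable hypersurface $\Sigma^n$ in an asymptotically flat (AF) manifold of order $\tau>n-2$, with $R_g\ge0$ along $\Sigma$. It states that $\Sigma$ is a smooth totally geodesic $\R^n$, under four further assumptions:
\begin{enumerate}
\item[(i)] $\Sigma$ is an area-minimizing boundary;
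\item[(ii)] its singularities are isolated;
\item[(iii)] $n+1\le8$, or the regular part of $\Sigma$ is spin;
\item[(iv)] $\Sigma$ is compact outside the AF end, or the other ends are shielded by a region of positive scalar curvature, as in \cite{LUY21}.
\end{enumerate}
We replace all four by one condition on the size of the singular set, and this condition is optimal. Throughout the paper $n\ge3$.

\begin{definition}\label{def:adm}
A \emph{minimal hypersurface with singular set $\cS$} in $(M^{n+1},g)$ consists of a closed set $\cS\subset M$ and a proper two-sided minimal immersion $\iota:\Sigma^n\to M\setminus\cS$, such that $\iota^{-1}(K)$ has finite area for every compact $K\subset M$. It is \emph{admissible} if $\cH^{n-2}(\cS)=0$. We write $h$, $\nu$ and $A$ for the induced metric, the unit normal and the second fundamental form.
\end{definition}

\begin{definition}\label{def:Q}
Let $F\subset\Sigma$ be a closed smooth domain diffeomorphic to $\{x\in\R^n:|x|\ge1\}$. For $a\in\R$, let $\cT_a$ be the set of Lipschitz functions on $\Sigma$ which, outside a compact subset of $\Sigma$, equal $a$ on $F$ and $0$ off $F$. Put
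\[
\cQ(\Sigma,F)=\inf_{\phi\in\cT_1}\int_\Sigma|\nabla\phi|^2-\big(\Ric_g(\nu,\nu)+|A|^2\big)\phi^2 .
\]
We call $\Sigma$ \emph{strongly stable} if $\cQ(\Sigma,F)\ge0$.
\end{definition}

The test functions vanish near $\cS$ and far out in the other ends of $\Sigma$. An end $E$ of $M$ is AF of order $\tau$ if $|g-\delta|+r|\partial g|+r^2|\partial^2g|=O(r^{-\tau})$ in a chart on the exterior of a ball in $\R^{n+1}$, where $r=|x|$. We say that $F$ is \emph{asymptotic to a hyperplane} in $E$ if $\iota$ maps $F$ diffeomorphically onto the graph of a function $u$ over the exterior of a ball in $\R^n$, with $u\to z_0\in\R$ and $Du\to0$ at infinity.

\begin{theorem}\label{thm:main}
Let $(M^{n+1},g)$ be complete, with an AF end $E$ of order $\tau>n-2$ and arbitrary other ends. Let $\Sigma$ be a connected minimal hypersurface with singular set $\cS$, where $\cH^{n-2}(\cS)=0$, and let $F\subset\Sigma$ be asymptotic to a hyperplane in $E$. Suppose that $\Sigma$ is strongly stable and that $R_g\ge0$ along $\Sigma$.

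Then $\cS$ is removable: $\iota$ extends to a smooth isometric immersion of the Euclidean space $\R^n$ into $M$, along which $R_g=|A|^2=\Ric_g(\nu,\nu)=0$.
\end{theorem}

The theorem fails if $\cH^{n-2}(\cS)$ is only finite, and it fails for $\tau=n-2$. See Examples \ref{ex:branch} and \ref{ex:decay}.

\begin{remark}
The regular part of a connected area-minimizing boundary is connected \cite{BG72} and admissible. For such a boundary the condition $Du\to0$ is automatic \cite[Remark 5.4]{HSY26}, and strong stability in the sense of \cite{HSY26} implies $\cQ\ge0$. By Theorem \ref{thm:main} its tangent cones are sums of hyperplanes. Being minimizing boundaries, they are single hyperplanes, so $\cS=\emptyset$. Thus \cite[Theorem 1.1]{HSY26} holds for all $n\ge3$ without (ii)--(iv). If $\Sigma$ is disconnected, the statement applies to the component containing the end.
\end{remark}

\subsection{A mass inequality for the second variation}

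Theorem \ref{thm:main} is the equality case of an inequality in which $M$ need not be AF. Only the induced metric on $F$ is assumed to be AF, of any order greater than $\frac{n-2}2$ (Definition \ref{def:AF}). Let $\omega_{n-1}$ be the area of the unit sphere in $\R^n$.

\begin{theorem}\label{thm:mass}
Let $(M^{n+1},g)$ be any complete Riemannian manifold. Let $\Sigma$ be a connected admissible minimal hypersurface with $R_g\ge0$ along $\Sigma$, and let $F$ be an AF end of $(\Sigma,h)$ with ADM mass $m$. Then
\begin{equation}\label{eq:mass}
\cQ(\Sigma,F)\le(n-1)\,\omega_{n-1}\,m .
\end{equation}
If equality holds, then the conclusion of Theorem \ref{thm:main} holds.
\end{theorem}

The constant cannot be replaced by any other number (Example \ref{ex:const}). In particular, a strongly stable admissible hypersurface with $R_g\ge0$ and a singularity that cannot be removed has strictly positive mass.

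Several advances have followed \cite{HSY26}. Its conformal blow-up method was developed by Bi--Hao--He--Shi--Zhu \cite{BHHSZ26}, by Brendle--Wang \cite{BW26}, who proved a weighted positive mass theorem in every dimension, and by Bi--Zhu \cite{BZ26}. The hypersurfaces in these papers are minimizers, and the blow-up relies on a Poincar\'e inequality or on Minkowski or packing bounds for the singular set. Neither is assumed here. We use the theorem of Brendle--Wang as an input (Theorem \ref{thm:BW}).

We also need the following regularity statement. The set $\sing\Sigma\subset\cS$ of points that cannot be removed is defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:reg}
Let $\Sigma$ be a stable admissible minimal hypersurface in a Riemannian manifold. Every point at which some tangent cone is a sum of hyperplanes is regular. Moreover $\dim_{\cH}\sing\Sigma\le n-7$, and $\sing\Sigma=\emptyset$ if $n\le6$.
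\end{theorem}

For embedded hypersurfaces this is due to Schoen--Simon \cite{SS81}; see also \cite{Wic14}. For immersions into Euclidean space it is the theorem of Minter--Xiao \cite{MX26}, which builds on Bellettini \cite{Bel23} and Hong--Li--Wang \cite{HLW24} and is proved by excess decay. We need a curved ambient metric, and we give a different and short proof that allows one.

\subsection{Outline of proofs}

\textbf{Reducing the singular set.}
We write down a function of the unit normal that is a strict subsolution of the Jacobi operator and is negative only near a prescribed finite subset of a great $2$-sphere (Lemma \ref{lem:tilt}). De Giorgi iteration, used as in \cite{Bel23}, then gives regularity near every cone with an $(n-2)$-dimensional spine. A related generalization of Schoen's tilt inequality was used by Wang--Zhang \cite{WZ26} for branched immersions. For the remaining sums of hyperplanes we follow \cite{MX26} in arguing by induction on the density, with the estimate of \cite{HLW24} applied where the density drops. We close the induction with a Hardy inequality.

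\textbf{Blowing up the singular set.}
Once $\cH^{n-6}(\sing\Sigma)=0$, a covering argument gives a function $f\ge0$ with $\Delta f\in L^1$ such that $(1+f)^{1/2}h$ is complete. Adding a Green potential makes $f$ superharmonic. This works even if the singular set is noncompact. We can then apply the theorem of Brendle--Wang.

\textbf{Rigidity.}
Stability involves the quadratic form $\int2|\nabla\phi|^2+R_h\phi^2$, but we prove the mass bound for the larger form $\int\frac52|\nabla\phi|^2+R_h\phi^2$. In the equality case the difference forces minimizing sequences to converge to $1$. This is why (iv) is not needed.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the preliminaries. Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}. Section \ref{sec:pmt} gives a spectral positive mass theorem for incomplete manifolds. The main theorems and the examples are in Section \ref{sec:proofs}. Two computations are deferred to the appendices.

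\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible hypersurfaces}

Functions and subsets of $M$ are pulled back to $\Sigma$ without change of notation. Stability always refers to test functions in $\Lip_c(\Sigma)$. The next lemma is a standard argument with potentials, in the spirit of \cite{HL75}.

\begin{lemma}\label{lem:cap}
Let $\Sigma$ be admissible. Every $\chi\in\Lip_c(M)$ is a limit, in $W^{1,2}(\Sigma)$ and pointwise, of uniformly bounded functions in $\Lip_c(\Sigma)$. Hence the integral varifold of $\Sigma$ is stationary in $M$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is supported in a small ball $B$. For $y\in B$ and $\varrho=\dist_g(\cdot,y)$, minimality gives $\varrho\Delta\varrho+|\nabla\varrho|^2\ge n-C\varrho^2$ on $\Sigma\cap B$. So $\Phi(\varrho)=\int_\varrho^1s^{1-n}e^{Cs^2/2}ds$ satisfies
\[
\Delta\Phi(\varrho)\le\Phi'(\varrho)\,(n/\varrho-C\varrho)(1-|\nabla\varrho|^2)\le0 .
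\]
For each $k$, cover $\cS\cap\spt\chi$ by finitely many balls $B_{r_i}(y_i)$ centered in this set, with $\sum r_i^{n-2}\le2^{-k}$. Summing over all the covers, put $w=1+\sum r_i^{n-2}\Phi(\dist_g(\cdot,y_i))$. This function is smooth and superharmonic on $\Sigma\cap B$, and it tends to infinity at $\cS\cap\spt\chi$. Testing with $\chi^2(w^{-1}-l^{-1})_+$ and letting $l\to\infty$ gives $\int\chi^2|\nabla\log w|^2\le4\int|\nabla\chi|^2$. The functions $\chi\,(1-l^{-1}\log w)_+$ are the required approximations. Stationarity follows by using them as cut-offs in the first variation formula.
\end{proof}

The monotonicity formula now provides densities $\Theta$, tangent cones, and the bound $|\Sigma\cap B_r(y)|\le Cr^n$ for small $r$ and $y$ in a compact set. The \emph{spine} of a stationary cone is its space of translation invariance. It is the set where the density equals the density at the vertex; elsewhere the density is smaller and all tangent cones have larger spines. By Almgren's stratification theorem, the points of a stationary varifold at which all tangent cones have spines of dimension at most $k$ form a set of dimension at most $k$. See \cite{Sim83,Wic14} for these facts. A cone is \emph{planar} if it is a finite sum of hyperplanes through the origin, with repetitions allowed.

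A point $x\in M$ is \emph{regular} if, over some neighborhood $U$ of $x$, the immersion $\iota$ is the disjoint union of finitely many inclusions $D_i\setminus\cS\to U$, where each $D_i$ is a smooth properly embedded minimal hypersurface of $U$. The other points form the closed set $\sing\Sigma\subset\cS$.

Adding the sets $D_i\cap\cS$ to $\Sigma$ gives an admissible hypersurface with singular set $\sing\Sigma$. The added set is closed and $\cH^{n-2}$-null, so it has zero capacity and does not separate locally. Hence two-sidedness, stability and $\cQ$ are unaffected. \emph{From now on we make this extension, so that $\cS=\sing\Sigma$.}

\subsection{Asymptotically flat ends}

\begin{definition}\label{def:AF}
Let $(\Sigma^n,h)$ be connected and possibly incomplete. A domain $F$ as in Definition \ref{def:Q} is an \emph{AF end} if $R_h\in L^1(F)$ and, for some $\tau'>\frac{n-2}2$,
\[
|h-\delta|+r|\partial h|=O(r^{-\tau'}),\qquad\|\partial^2h\|_{L^n(\{r<|x|<2r\})}=O(r^{-\tau'-1}).
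\]
Its mass is $m=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}(\partial_ih_{ij}-\partial_jh_{ii})\frac{x^j}r$.
\end{definition}

The condition on $\partial^2h$ follows from the usual pointwise one. The Sobolev inequality on $F$ and the Poincar\'e inequality on connected compact domains give, for $\phi\in\cT_a$ and compact $K\subset\Sigma$,
\begin{equation}\label{eq:sob}
\|\phi-a\|_{L^{2n/(n-2)}(F)}+\|\phi-a\|_{L^2(K)}\le C_K\|\nabla\phi\|_{L^2(\Sigma)} .
\end{equation}
On a minimal hypersurface the Gauss equation reads
\begin{equation}\label{eq:gauss}
2\big(\Ric_g(\nu,\nu)+|A|^2\big)=R_g+|A|^2-R_h .
\end{equation}
So $\cQ(\Sigma,F)$ is well defined in $[-\infty,\infty)$ if $F$ is an AF end and $R_g\ge0$ along $\Sigma$.

We use the following special case of \cite[Theorem 1.5]{BW26}. The symbol $O_\infty(r^{-b})$ denotes a function whose $k$-th derivatives are $O(r^{-b-k})$ for all $k\ge0$.

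\begin{theorem}[Brendle--Wang]\label{thm:BW}
Let $n\ge4$, and let $(N^n,\tilde h)$ be complete and connected, with an end isometric to the exterior of a ball in $\R^n$. Let $\rho,Q$ be smooth positive functions on $N$ with
\[
R_{\tilde h}-2\Delta_{\tilde h}\log\rho-\tfrac{n+1}{n+2}|d\log\rho|_{\tilde h}^2\ge2Q .
\]
Suppose that $\rho=1+\beta r^{2-n}+O_\infty(r^{2-n-\epsilon})$ and $Q=O_\infty(r^{-n-\epsilon})$ on this end, for some $\epsilon>0$. Then $\beta>0$.
\end{theorem}

\section{Regularity of stable admissible hypersurfaces}\label{sec:reg}

\subsection{A subsolution on the Gauss sphere}

Let $\nu\in\Sph^n$, and let $A$ be a trace-free symmetric endomorphism of $\nu^\perp$, extended by $A\nu=0$. For a function $G$ on $\Sph^n$ put
\[
\cD G=\tr(\nabla^2G\circ A^2),\qquad d_AG=A\nabla G .
\]
These obey the same chain and product rules as a Laplacian and a gradient. For a linear function $\nu_a=\langle\nu,e_a\rangle$ we have $\cD\nu_a=-|A|^2\nu_a$ and $d_A\nu_a=Ae_a$.

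\begin{lemma}\label{lem:tilt}
Let $P\subset\Sph^n$ be a finite set contained in a three-dimensional linear subspace, and let $\mathcal N$ be a neighborhood of $P$. There is $G\in C^\infty(\Sph^n)$ such that $G<-1$ on $P$, $G>0$ outside $\mathcal N$, and
\[
\cD G+|A|^2G\ge|A|^2\qquad\text{for all }(\nu,A).
\]
\end{lemma}

\begin{proof}
Write $\R^{n+1}=\R^3\oplus\R^{n-2}$ with $P\subset\R^3$, and let $t$ be the $\R^{n-2}$-component of $\nu$. Fix a smooth function $\psi$ on $\Sph^n$ that is positive off $P$ and equals $1-\langle\nu,p\rangle^2$ on a small cap about each $p\in P$. For $\epsilon\in(0,1)$ set
\[
\sigma=\sqrt{|t|^2+\epsilon^2},\qquad\rho=\sqrt{\psi+\epsilon^2},\qquad
G=\log\rho-\frac23\log\sigma+\rho+\frac{3n}\epsilon\,\sigma+K .
\]
The constants $C$ and $K$ below do not depend on $\epsilon$.

Let $T=\sum|Ae_a|^2$, summed over an orthonormal basis of $\R^{n-2}$. Since $d_A\sigma=At/\sigma$, we have $D:=T-|d_A\sigma|^2\ge0$. Direct computation gives
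\begin{equation}\label{eq:sigma}
\cD\sigma+|A|^2\sigma\ge\frac D\sigma,\qquad\cD\log\sigma\le\frac{D-|d_A\sigma|^2}{\sigma^2}.
\end{equation}
We claim that
\begin{equation}\label{eq:rho}
\cD\rho\ge\Big(\frac1{n\rho}-C\Big)|A|^2,\qquad
\cD\log\rho\ge-\frac{\frac23|d_A\sigma|^2+2nD}{\sigma^2}-C|A|^2 .
\end{equation}
This is clear outside the caps, where $\psi$ is bounded below. In the cap about $p$, let $\xi$ be the projection of $\nu$ to $p^\perp=\R^2\oplus\R^{n-2}$. Then $\rho^2=|\xi|^2+\epsilon^2$ and $d_A\rho=A\omega$, where $\omega=\xi/\rho$. Hence
\[
\cD\rho\ge\frac{|A|^2-|Ap|^2-|A\omega|^2}\rho-\rho|A|^2,\qquad
\cD\log\rho\ge\frac{|A|^2-|Ap|^2-2|A\omega|^2}{\rho^2}-|A|^2 .
\]
From $A\nu=0$ we get $|Ap|\le C\rho|A|$ and $|\langle Ap,p\rangle|\le C\rho^2|A|$. Let $B$ be the compression of $A$ to $p^\perp$ plus $\langle Ap,p\rangle\,e_1\otimes e_1$, where $e_1$ is a unit vector of $\R^2$. Then $B$ is trace-free, and $|BX|\le|AX|$ for $X\in\R^{n-2}$. Moreover $|B|^2-|A|^2$ and $|B\omega|^2-|A\omega|^2$ are $O(\rho^2|A|^2)$.

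The first inequality in \eqref{eq:rho} now follows from $|B\omega|^2\le\frac{n-1}n|B|^2$. For the second, write $t=|t|e$ with $e$ a unit vector of $\R^{n-2}$, and apply Lemma \ref{lem:alg} with $s=\sigma/\rho$. Since $|d_A\sigma|\le|Ae|$, it gives
\[
\frac{2|B\omega|^2-|B|^2}{\rho^2}\le\frac{\frac23|Ae|^2+2n(T-|Ae|^2)}{\sigma^2}\le\frac{\frac23|d_A\sigma|^2+2nD}{\sigma^2}.
\]
This proves \eqref{eq:rho}.

When we combine \eqref{eq:sigma} and \eqref{eq:rho}, the terms $|d_A\sigma|^2$ cancel. The coefficient of $D$ is $\frac{3n}{\epsilon\sigma}-\frac{2n+2/3}{\sigma^2}$, which is positive because $\sigma\ge\epsilon$. As $\sigma\le2$, we obtain
\[
\cD G+|A|^2G\ge\Big(\log\rho+\frac1{n\rho}+K-C\Big)|A|^2 .
\]
The function $\log\rho+\frac1{n\rho}$ is bounded below on $(0,\infty)$. So we can fix $K$ such that the bracket is at least $1$ and $G>0$ outside $\mathcal N$. On $P$ we have $G=\frac13\log\epsilon+\epsilon+3n+K$, which is less than $-1$ for small $\epsilon$.
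\end{proof}

\subsection{Sheeting and compactness}

In this subsection $U\subset\R^{n+1}$ is open, the metrics $g_j$ converge to $\delta$ in $C^\infty_{loc}(U)$, and $\Sigma_j$ is stable and admissible in $(U,g_j)$. We assume that $\Sigma_j\to V$ as varifolds, so $V$ is stationary and integral. The sequence is \emph{tame} at $x$ if, in some neighborhood of $x$ and for all large $j$, the $\Sigma_j$ have no singular points and have uniformly bounded second fundamental forms.

We use the Sobolev inequality on minimal submanifolds \cite{HS74}, whose constant is locally uniform in $j$. We also use the elementary fact that
\begin{equation}\label{eq:DG}
0\le a_{i+1}\le C^{i+1}a_i^{n/(n-2)}\ \text{ for all }i\ge0\quad\Longrightarrow\quad a_i\to0,
\end{equation}
provided $a_0$ is small in terms of $C$ and $n$.

\begin{proposition}\label{prop:sheet}
Suppose that the unit normals of $V$ lie almost everywhere in a finite set $P=-P$, and that one of the following holds:
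\begin{enumerate}
\item[(a)] $P$ lies in a three-dimensional linear subspace;
\item[(b)] $\int|A|^2\phi^2\le\epsilon_j\int|\nabla\phi|^2+C\int\phi^2$ for all $\phi\in\Lip_c(\Sigma_j)$, where $\epsilon_j\to0$.
\end{enumerate}
Then the sequence is tame at every point of $U$.
\end{proposition}

\begin{proof}
We may assume that the point is $0$ and that $\overline{B_{2r}}\subset U$.

\textbf{Step 1: The normals converge uniformly to $P$ in $B_r$.}
Let $\mathcal N$ be a neighborhood of $P$. In case (a), take $G$ from Lemma \ref{lem:tilt}. In case (b), take a smooth $G$ with $G=-2$ on $P$, $G>1$ outside $\mathcal N$, and $\nabla^2G\ge0$ on $\{G\le1\}$. Near $P$ one can use a large multiple of $\dist(\cdot,P)^2$ minus $2$.

Using $g_j$-orthonormal frames that converge to the standard frame, regard $\nu$ as a map $\Sigma_j\to\Sph^n$, and put $f=G(\nu)$. The Codazzi equation gives $\Delta\nu=-|A|^2\nu+O(1+|A|)$. Hence
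\[
|\nabla f|\le C(1+|A|),\qquad\Delta f=\cD G+O(1+|A|),
\]
with constants independent of $j$. Let $k\in[-1,0]$ and $w=(f-k)_+$, and note that $w$ is bounded. For $\eta\in\Lip_c(\Sigma_j\cap B_{2r})$ we have
\begin{equation}\label{eq:ibp}
\int|\nabla(w\eta)|^2=\int w^2|\nabla\eta|^2-\int\eta^2w\,\Delta f .
\end{equation}
Put $Y=\int_{\{w>0\}}(\eta^2+|\nabla\eta|^2)$.

In case (a), $\Delta f+|A|^2w\ge\frac12|A|^2-C$ on $\{w>0\}$. Stability, tested with $w\eta$, and \eqref{eq:ibp} give $\int|A|^2w\eta^2\le CY$.

In case (b), $\cD G\ge-C|A|^2w$, because $w>1$ where $G>1$. So $-w\Delta f\le C|A|^2w^2+C$. For large $j$, (b) and \eqref{eq:ibp} give $\int|\nabla(w\eta)|^2\le CY$.

In both cases $\int|\nabla(w^2\eta)|^2\le CY$, and therefore
\[
\|w^2\eta\|_{L^{2n/(n-2)}}^2\le CY .
\]
By Lemma \ref{lem:cap} this extends to $\eta\in\Lip_c(B_{2r})$. Take $k_i=-2^{-i}$ and $r_i=(1+2^{-i})r$, and let $a_i$ be the area of $\{f>k_i\}\cap B_{r_i}$. The last inequality gives the recursion in \eqref{eq:DG}. Since $G<-1$ near $P$, varifold convergence shows that $a_0\to0$ as $j\to\infty$. So for large $j$ we have $f\le0$, and hence $\nu\in\mathcal N$, on $\Sigma_j\cap B_r$.

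\textbf{Step 2: Decomposition into graphs.}
Choose a unit vector $e$ orthogonal to no element of $P$, and let $\pi$ be the projection to $e^\perp$. By Step 1, for large $j$ the tangent planes of $\Sigma_j\cap B_r$ have slope at most a fixed $\Lambda$ over $e^\perp$. Let $s=r/(8+8\Lambda)$, $D=B_s\cap e^\perp$ and $\Omega=D\times(-r/2,r/2)$. The compact set $Z=\pi(\sing\Sigma_j\cap\overline{B_r})$ is $\cH^{n-2}$-null.

Take $p\in\Sigma_j\cap B_s$ with $\pi(p)\notin Z$. Let $Z'$ be the set of $y\in D$ for which the segment $[\pi(p),y]$ meets $Z$. It is relatively closed and lies in a cone over $Z$, so $\cH^{n-1}(Z')=0$. By properness and the slope bound, all the other segments lift to $\Sigma_j\cap\Omega$ starting at $p$. The lifts define a smooth minimal graph over $D\setminus Z'$, with gradient at most $\Lambda$ and height at most $r/4$.

Since $\cH^{n-1}(Z')=0$, the graph function extends to a $\Lambda$-Lipschitz weak solution of the minimal surface equation of $g_j$ on $D$. It is therefore smooth, with interior estimates independent of $j$. Let $\Gamma$ be its graph.

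Near a point of $\Gamma\setminus\sing\Sigma_j$, the immersion consists of finitely many embedded discs. As $Z'$ does not separate locally, the lift lies in just one of them. So the lift extends continuously to $\Gamma\setminus\sing\Sigma_j$. Its image is open and closed in $\Sigma_j\cap\Omega$, and is the component containing $p$. Points such as $p$ are dense, so every component that meets $B_s$ has this form. There are finitely many by the area bound. This proves tameness at $0$.
\end{proof}

\begin{corollary}\label{cor:cpt}
For any limit $V$, the sequence is tame outside a relatively closed set $Z\subset U$ with $\dim_{\cH}Z\le n-3$. The varifold $V$ is induced by a stable admissible hypersurface in $(U,\delta)$, to which a subsequence converges smoothly outside $Z$.
\end{corollary}

\begin{proof}
Suppose that $V$ has a tangent cone $V_0\times\R^{n-2}$ at $x$, obtained along scales $r_k\to0$. The link of $V_0$ is a stationary integral $1$-varifold in $\Sph^2$, hence a finite geodesic net \cite{AA76}. So the normals of this cone form a finite subset of $\R^3$.

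If the sequence is not tame at $x$, then for each $k$ there are infinitely many $j$ for which $B_{r_k/k}(x)$ contains a singular point of $\Sigma_j$ or a point with $|A|>k/r_k$. A diagonal sequence $r_k^{-1}(\Sigma_{j_k}-x)$ then contradicts Proposition \ref{prop:sheet}(a).

The sequence is also tame off $\spt V$, by monotonicity. The stratification theorem now gives the bound on $Z$. Outside $Z$, the curvature and area bounds give a subsequence that converges smoothly as proper immersions. The unit normal and the stability inequality pass to the limit.
\end{proof}

The next lemma is a Riemannian version of an estimate of Hong--Li--Wang \cite{HLW24}, and its proof follows their method.

\begin{lemma}\label{lem:SSY}
Suppose that $V$ is the restriction to $U$ of a planar cone, and that $\dim_{\cH}\sing\Sigma_j\le n-7$ (so $\sing\Sigma_j=\emptyset$ if $n\le6$). Then the sequence is tame everywhere, and $|A|\to0$ locally uniformly in $U$.
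\end{lemma}

\begin{proof}
We work in a ball compactly contained in $U$. The Simons and Kato inequalities of \cite[Section 1]{SSY75} give
\[
|A|\Delta|A|\ge\tfrac1n\big|\nabla|A|\big|^2-|A|^4-C(1+|A|^2).
\]
Let $\alpha=\frac{n-1}n$ and $u=|A|^\alpha$. Then $\Delta u\ge-(\alpha|A|^2+C)u$ on $\{u>1\}$. For $k\in[1,2]$ put $w=(u-k)_+$. On $\{u>k\}$, Young's inequality gives
\[
-w\Delta u\le\tfrac{1+\alpha}2|A|^2w^2+C|A|^2 .
\]
Insert this in \eqref{eq:ibp}, with $u$ in place of $f$, and use stability. Since $\frac{1+\alpha}2<1$, we obtain
\begin{equation}\label{eq:cacc}
\int|\nabla(w\eta)|^2+|A|^2w^2\eta^2\le C\int_{\{u>k\}}u^2|\nabla\eta|^2+|A|^2\eta^2,\qquad\eta\in\Lip_c(\Sigma_j).
\end{equation}
Let $p=2+2\alpha\in(2,4)$. Taking $k=1$ and $\eta=\zeta^{p/2}$ with $\zeta\ge0$, and using Young's inequality again, we get
\[
\int|A|^p\zeta^p\le C\int\zeta^p+|\nabla\zeta|^p .
\]
The dimension and area bounds provide cut-offs around $\sing\Sigma_j$ with arbitrarily small $p$-energy. So $|A|$ is locally bounded in $L^p$, uniformly in $j$. By H\"older's inequality, \eqref{eq:cacc} then also holds for ambient cut-offs $\eta$.

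Any smooth limit of the $\Sigma_j$ has finitely many normals and is thus totally geodesic. So $|A|\to0$ locally uniformly wherever the sequence is tame. With Corollary \ref{cor:cpt} and the $L^p$ bound, this shows that $\int_K|A|^2\to0$ for every compact $K\subset U$.

Now let $k_i=2-2^{-i}$ and $a_i=\int_{\{u>k_i\}\cap B_{r_i}}|A|^2$, with $r_i$ as before. On $\{u>k_{i+1}\}$ we have
\[
|A|^2\le u^{\frac{2n}{n-2}}\le\big(2^{i+3}(u-k_i)\big)^{\frac{2n}{n-2}} .
\]
So \eqref{eq:cacc} and the Sobolev inequality give the recursion in \eqref{eq:DG}. Hence $u\le2$ on any given compact subset of $U$, for large $j$. Proposition \ref{prop:sheet}(b), with $\epsilon_j=0$, shows that the sequence is tame everywhere.
\end{proof}

\subsection{Induction on the density}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $q\ge1$ be an integer. Assume that, for all stable admissible hypersurfaces, every point with a planar tangent cone of density at most $q-1$ is regular. This is vacuous for $q=1$. We prove the same for density $q$. The dimension bound will then follow from Step 1, applied for all $q$.

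Let $\mathcal C$ be the set of cones in $\R^{n+1}$ induced by stable admissible hypersurfaces. By Corollary \ref{cor:cpt}, $\mathcal C$ is closed and contains all tangent cones of stable admissible hypersurfaces.

\textbf{Step 1: Points of lower density.}
We claim that a cone in $\mathcal C$ of density at most $q$ is planar if its spine has dimension $n-k$ with $k\le6$.

If $k\le2$, the cone has finitely many normals, as in Corollary \ref{cor:cpt}. Proposition \ref{prop:sheet}(a), applied to a constant sequence, shows that the vertex is regular. So the cone is planar.

For $3\le k\le6$ we use induction on $k$. Off the spine, the tangent cones have larger spines and density less than $q$. They are therefore planar, and these points are regular. Thus the cone is $C_0\times\R^{n-k}$, where $C_0$ is the cone over a closed two-sided immersed minimal hypersurface of $\Sph^k$, and $C_0$ is stable. Simons' theorem \cite{Sim68}, which holds for immersed links (see also \cite{MX26}), shows that $C_0$ is planar.

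By the claim and the stratification theorem, the singular points of density less than $q$ of any stable admissible hypersurface form a set of dimension at most $n-7$. This set is empty if $n\le6$.

\textbf{Step 2: Planar cones are isolated.}
Let $\mathcal C_q\subset\mathcal C$ be the compact set of cones of density $q$, and let $\mathcal P_q$ be the compact subset of planar ones. We claim that $\mathcal P_q$ is open in $\mathcal C_q$. Otherwise some $C_j\in\mathcal C_q\setminus\mathcal P_q$ converge to a planar cone. By Step 1, both the spine of $C_j$ and the rest of its singular set have dimension at most $n-7$. By Lemma \ref{lem:SSY}, $C_j$ is regular at its vertex for large $j$. It is then planar, a contradiction.

\textbf{Step 3: Blow-ups near a planar singular point.}
Suppose that $x\in\sing\Sigma$ has a tangent cone in $\mathcal P_q$. We work in normal coordinates at $x$. Consider the closed set
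\[
T=\{y\in\sing\Sigma:\Theta(y)\ge q\},\qquad d=\dist(\cdot,T).
\]
Let $y_j\in T$, $y_j\to x$ and $r_j\to0$. By monotonicity, the density ratios of any limit of $r_j^{-1}(\Sigma-y_j)$ at the origin are at least $q$ and at most $\Theta(x)=q$. So every such limit lies in $\mathcal C_q$.

In fact it lies in $\mathcal P_q$. To see this, choose $s_j\ge r_j$ tending to $0$ so slowly that $s_j^{-1}(\Sigma-y_j)$ converges to the given planar tangent cone. The paths $r\mapsto r^{-1}(\Sigma-y_j)$, $r\in[r_j,s_j]$, are continuous in the varifold topology of the unit ball, and they approach $\mathcal C_q$ uniformly. By Step 2 they cannot pass from $\mathcal P_q$ to $\mathcal C_q\setminus\mathcal P_q$.

This has two consequences.
\begin{enumerate}
\item[(I)] \emph{On $\Sigma\cap B_r(x)$ we have $\sup d\,|A|\to0$ as $r\to0$.} Indeed, let $z_j\in\Sigma$ approach $x$, let $y_j\in T$ be nearest to $z_j$, and put $r_j=d(z_j)$. By Step 1, Lemma \ref{lem:SSY} applies in the rescaled balls $B_{r_j/2}(z_j)$. It gives $r_j|A|(z_j)\to0$.
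\item[(II)] \emph{Given $\theta>0$, if $y\in T$ is close to $x$ and $r$ is small, then $T\cap B_r(y)$ lies within distance $\theta r$ of an affine $(n-3)$-plane.} Indeed, by upper semicontinuity of density, rescaled points of $T$ accumulate only on the spine of the limit cone. This spine has dimension at most $n-3$, since otherwise Proposition \ref{prop:sheet}(a) would make $y_j$ regular.
\end{enumerate}

\textbf{Step 4: A Hardy inequality.}
We derive a Hardy inequality from (II); compare \cite{KZ03} for Euclidean domains. By (II), $T\cap B_r(y)$ is covered by $C(n)\theta^{3-n}$ balls of radius $\theta r$ centered in $T$. Fix $\theta$ with $C(n)\le\theta^{-1/4}$ and iterate. We find a small $r_1$ such that, for $s\le R$, every $s$-separated subset of $T_0=T\cap\overline{B_{r_1}(x)}$ has at most $C(R/s)^{n-11/4}$ points in any ball of radius $R$.

Let $N_k$ be a maximal $2^{-k}$-separated subset of $T_0$. Put $b=n-\frac94$ and
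\[
H=\sum_{k\ge0}\ \sum_{y\in N_k}2^{-k(b-1/4)}\big(4^{-k}+\dist_g(\cdot,y)^2\big)^{-b/2}.
\]
On $B_{r_1/2}(x)$ we have $\dist(\cdot,T_0)=d$. Summing over dyadic annuli, we see that the $k$-th inner sum is at most $C2^{-k/4}\max\{d,2^{-k}\}^{-1/2}$. Hence $H\le Cd^{-1/4}$, and $H$ is smooth off $T$.

Since $b+2<n$ and $r_1$ is small, minimality gives
\[
\Delta\big(4^{-k}+\dist_g(\cdot,y)^2\big)^{-b/2}\le-c\,\big(4^{-k}+\dist_g(\cdot,y)^2\big)^{-b/2-1}.
\]
Keeping one term in which $2^{-k}$ and $\dist_g(\cdot,y)$ are comparable to $d$, we get $-\Delta H\ge cd^{-9/4}\ge c'H/d^2$. Multiplying by $\phi^2/H$ and integrating gives
\[
c'\int\frac{\phi^2}{d^2}\le\int|\nabla\phi|^2,\qquad\phi\in\Lip_c(\Sigma\cap B_{r_1/2}(x)).
\]
Together with (I), this shows that the rescalings of $\Sigma$ converging to the planar tangent cone at $x$ satisfy condition (b) of Proposition \ref{prop:sheet} in the unit ball. So $x$ is regular. This contradiction completes the induction.
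\end{proof}

\section{A spectral positive mass theorem for incomplete manifolds}\label{sec:pmt}

In this section $(\Sigma^n,h)$ is a connected, possibly incomplete manifold with an AF end $F$ of mass $m$.

\begin{definition}
A \emph{blow-up function} is a smooth function $f\ge0$ on $\Sigma$, vanishing on $F$, such that $\Delta f\in L^1(\Sigma)$ and $(1+f)^{1/2}h$ is complete.
\end{definition}

If $h$ is complete, then $f=0$ is a blow-up function.

\begin{theorem}\label{thm:pmt}
If $(\Sigma,h)$ has a blow-up function, then
\[
\cE(h):=\inf_{\phi\in\cT_1}\int_\Sigma\tfrac52|\nabla\phi|^2+R_h\phi^2\le2(n-1)\omega_{n-1}m .
\]
\end{theorem}

\begin{proof}
Suppose that $\cE(h)>2(n-1)\omega_{n-1}m$.

\textbf{Step 1: Making the end Euclidean.}
Using a cut-off at scale $\lambda$, interpolate between $h$ and $\delta$ on $\{\lambda\le r\le2\lambda\}\subset F$. This gives a metric $h_\lambda$ that is Euclidean for $r\ge2\lambda$ and has the same blow-up function. Write
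\[
R_{h_\lambda}d\mu_{h_\lambda}-R_hd\mu_h=V_\lambda\,dx .
\]
Then $V_\lambda$ is supported in $\{r\ge\lambda\}$, and its $L^n$ norm on $\{r<|x|<2r\}$ is at most $Cr^{-\tau'-1}$. Since $\tau'>\frac{n-2}2$, we have $V_\lambda\to0$ in $L^{2n/(n+2)}$ and in $L^{n/2}$ as $\lambda\to\infty$.

The scalar curvature density equals $\partial_j(\partial_ih_{ij}-\partial_jh_{ii})$ up to quadratic terms, whose integral over $\{r\ge\lambda\}$ is $O(\lambda^{n-2-2\tau'})$. The same is true for $h_\lambda$. By the divergence theorem, $\int V_\lambda\to-2(n-1)\omega_{n-1}m$. Expanding $\phi^2=(1+(\phi-1))^2$ and using \eqref{eq:sob}, we obtain, uniformly in $\phi\in\cT_1$,
\[
\int\big(3|\nabla\phi|_{h_\lambda}^2+R_{h_\lambda}\phi^2\big)d\mu_{h_\lambda}\ge\cE(h)-2(n-1)\omega_{n-1}m-o(1)+\big(\tfrac12-o(1)\big)\int|\nabla\phi|^2 .
\]
Fix a large $\lambda$ and rename $h_\lambda$ as $h$. Then $h$ is Euclidean on $\{r\ge r_0\}$, and for some $c>0$
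\begin{equation}\label{eq:coer}
\int3|\nabla\phi|^2+R_h\phi^2\ge c\Big(a^2+\int|\nabla\phi|^2\Big),\qquad\phi\in\cT_a,\ a\in\R .
\end{equation}
Here the case $a\ne0$ follows by scaling, and the case $a=0$ by continuity. We show that \eqref{eq:coer} is impossible on a manifold with a Euclidean end and a blow-up function.

\textbf{Step 2: Reduction to $n\ge4$.}
Suppose $n=3$. Let $K=\{r_0\le r\le2r_0\}$ and $\Sigma_L=\Sigma\setminus\{r>L\}$, where $L=2^{k+1}r_0$. For large $k$ we have
\begin{equation}\label{eq:neu}
\int_{\Sigma_L}3|\nabla\phi|^2+R_h\phi^2\ge c'\Big(\int_{\Sigma_L}|\nabla\phi|^2+\int_K\phi^2\Big)
\end{equation}
for all $\phi\in\Lip_c(\Sigma_L)$, with no boundary condition at $r=L$. Indeed, one of the $k$ dyadic annuli $\{l<r<2l\}$ between $2r_0$ and $L$ carries at most $1/k$ of the Dirichlet energy of $\phi$. Reflect $\phi$ across $r=2l$ and cut it off to its mean value $a$ on that annulus. This extends $\phi|_{\Sigma_{2l}}$ to an element of $\cT_a$, with extra energy at most $\frac Ck\int_{\Sigma_L}|\nabla\phi|^2$. Since $R_h=0$ for $r\ge r_0$, \eqref{eq:neu} follows from \eqref{eq:coer} and \eqref{eq:sob}.

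Let $\chi$ be a cut-off that vanishes off $\{r>r_0\}$ and equals $1$ on $\{r\ge2r_0\}$. Put $\xi=\Lambda+\chi x_1$ with $\Lambda\gg L$. Let $N^4$ be $\{\xi\ge0\}\times\Sph^1$ with the circles over $\{\xi=0\}$ collapsed, and give it the metric $h+\xi^2d\theta^2$. Outside $\Sigma_{2r_0}\times\Sph^1$, this is the complement in Euclidean $\R^4$ of a tube around a circle. So $N$ is smooth and has a Euclidean end. The blow-up function of $\Sigma$ is supported where $\xi$ is constant, so it pulls back to one on $N$.

The scalar curvature of $N$ is $R_h-2\Delta\xi/\xi$. The second term is supported in $K$ and is $O(\Lambda^{-1})$. Moreover $\xi/\Lambda\to1$ uniformly on $\Sigma_L$ as $\Lambda\to\infty$, and $\xi=\Lambda$ wherever $R_h\ne0$. Integrating \eqref{eq:neu} over $\theta$, we find for large $\Lambda$
\[
\int_N3|\nabla\phi|^2+R_N\phi^2\ge c''\Big(\int_N|\nabla\phi|^2+\int_{K\times\Sph^1}\phi^2\Big).
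\]
By \eqref{eq:sob} on $N$, this is \eqref{eq:coer} for $N$. So we may assume $n\ge4$.

\textbf{Step 3: The weight.}
By \eqref{eq:sob}, \eqref{eq:coer} and a partition of unity, there is a smooth function $W>0$, equal to a multiple of $r^{-n-1}$ for large $r$, such that
\[
I(\phi,\phi):=\int3|\nabla\phi|^2+(R_h-W)\phi^2\ge\frac c2\Big(a^2+\int|\nabla\phi|^2\Big),\qquad\phi\in\cT_a .
\]
Let $\phi_j\ge0$ be a minimizing sequence for $I$ in $\cT_1$, and let $I_0>0$ be the infimum. By the parallelogram law the sequence is Cauchy for $I$. So it converges in $W^{1,2}_{loc}$ to a function $u\ge0$ with $u-1\in L^{2n/(n-2)}(F)$ and
\begin{equation}\label{eq:u}
-3\Delta u+(R_h-W)u=0 .
\end{equation}
Thus $u$ is smooth and positive. Far out in $F$ we have $\Delta u=-c_1r^{-n-1}u$ for the Euclidean Laplacian, so the standard expansion gives
\[
u=1+\beta r^{2-n}+O_\infty(r^{\frac32-n}).
\]
Fix $\phi_0\in\cT_1$ supported in $F$. The functions $\phi_j-\phi_0\in\cT_0$ are bounded for $I$, so $I(\phi_j,\phi_j-\phi_0)\to0$. Integrating by parts, we get
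\[
I_0=\lim I(\phi_j,\phi_0)=I(u,\phi_0)=-3(n-2)\omega_{n-1}\beta .
\]
Hence $\beta<0$.

\textbf{Step 4: The conformal factor.}
Let $f$ be the blow-up function. By \eqref{eq:sob}, $\Sigma$ is nonparabolic. Its minimal positive Green's function $\Gamma$ is the limit of the Dirichlet Green's functions of an exhaustion. By the maximum principle, $\Gamma(x,\cdot)$ is bounded outside each neighborhood of $x$.

Choose a smooth integrable function $\mu\ge|\Delta f|$. Then $z=\int\Gamma(\cdot,y)\mu(y)\,dy$ is finite, smooth and nonnegative, and $\Delta(f+z)\le0$. Let $\chi$ be a cut-off that equals $1$ off $F$ and $0$ for large $r$. Then $\Delta(\chi(f+z))\le0$ outside a compact set. So for small $\epsilon>0$, the function $w=1+\epsilon\chi(f+z)$ satisfies
\[
\Delta w\le W,\qquad w\ge1+\epsilon f,\qquad w=1\ \text{ for large }r .
\]
In particular $\tilde h=w^{1/2}h$ is complete and has a Euclidean end.

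\textbf{Step 5: The contradiction.}
Put $\varphi=\frac14\log w$, $\Psi=\frac32\log u$ and $\rho=e^{\Psi-(n-2)\varphi}$. Then $\tilde h=e^{2\varphi}h$. By \eqref{eq:u} and Step 4,
\[
R_h=W+2\Delta\Psi+\tfrac43|d\Psi|^2,\qquad\Delta\varphi\le\tfrac14W-4|d\varphi|^2 .
\]
Let $\kappa=\frac{n-2}{n+2}<1$. The formulas for a conformal change give
\begin{align*}
&e^{2\varphi}\Big(R_{\tilde h}-2\Delta_{\tilde h}\log\rho-\tfrac{n+1}{n+2}|d\log\rho|^2_{\tilde h}\Big)\\
&\qquad=R_h-2\Delta\Psi-\tfrac{n+1}{n+2}|d\Psi|^2-2\Delta\varphi-2\kappa\langle d\varphi,d\Psi\rangle-4\kappa|d\varphi|^2\\
&\qquad\ge\tfrac12W+\tfrac13|d\Psi|^2-2|d\varphi||d\Psi|+4|d\varphi|^2\ \ge\ \tfrac12W .
\end{align*}
On the end, $\rho=1+\frac32\beta r^{2-n}+O_\infty(r^{\frac32-n})$. Theorem \ref{thm:BW}, with $Q=\frac14We^{-2\varphi}$, gives $\beta>0$. This contradicts Step 3.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

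\subsection{Blowing up the singular set}

\begin{lemma}\label{lem:blow}
Let $\Sigma$ be a connected stable admissible hypersurface in a complete manifold $M$, and let $F$ be an AF end of $\Sigma$. Then $(\Sigma,h)$ has a blow-up function.
\end{lemma}

\begin{proof}
Recall that $\cS=\sing\Sigma$. If $\cS=\emptyset$, then $h$ is complete. Otherwise Theorem \ref{thm:reg} gives $n\ge7$ and $\cH^{n-6}(\cS)=0$.

Exhaust $\cS$ by increasing compact sets $\cS_k$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. Cover $\cS_k$ by finitely many small balls $B_{r_i}(y_i)$ with $y_i\in\cS_k$ and $r_i\le2^{-k}$, and put
\[
f_k=\sum_ir_i^{-4}\,\zeta\big(\dist_g(\cdot,y_i)/r_i\big).
\]
On a minimal hypersurface, the Laplacian of an ambient function is bounded by $n$ times the norm of its ambient Hessian. With the area bound, this gives $\int_\Sigma|\Delta f_k|\le C_k\sum_ir_i^{n-6}$, where $C_k$ does not depend on the cover. We choose the cover so that this is at most $2^{-k}$. The sum $f=\sum_kf_k$ is locally finite on $\Sigma$, and $\Delta f\in L^1$. Multiply $f$ by a cut-off that vanishes on $F$ and equals $1$ outside the union of $F$ with a compact collar.

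Let $\gamma$ be a divergent curve in $\Sigma$ of finite $h$-length. It eventually leaves $F$ and the collar. Its image converges to a point $y\in M$, and $y\in\cS$ by properness. For every large $k$, the point $y$ lies in a ball $B_{r_i}(y_i)$ of the $k$-th cover. The final piece of $\gamma$ of $h$-length $r_i$ lies in $B_{2r_i}(y_i)$, where $f^{1/4}\ge r_i^{-1}$. So every tail of $\gamma$ has length at least $1$ in the metric $(1+f)^{1/2}h$. Hence this metric is complete.
\end{proof}

\subsection{The mass inequality and rigidity}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
We may assume that $\cQ=\cQ(\Sigma,F)>-\infty$. Testing with $\phi_0+t\psi$, where $\phi_0\in\cT_1$, $\psi\in\cT_0$ and $t\to\infty$, shows that $\Sigma$ is stable. By \eqref{eq:gauss}, every $\phi\in\cT_1$ satisfies
\begin{equation}\label{eq:defect}
\int\tfrac52|\nabla\phi|^2+R_h\phi^2\ \ge\ 2\cQ+\int\tfrac12|\nabla\phi|^2+(R_g+|A|^2)\phi^2 .
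\end{equation}
With Lemma \ref{lem:blow} and Theorem \ref{thm:pmt}, we get
\[
2\cQ\le\cE(h)\le2(n-1)\omega_{n-1}m .
\]
This proves \eqref{eq:mass}.

Suppose that equality holds, and let $\phi_j$ be a minimizing sequence for $\cE(h)$. By \eqref{eq:defect}, $\int|\nabla\phi_j|^2\to0$ and $\int(R_g+|A|^2)\phi_j^2\to0$. By \eqref{eq:sob}, $\phi_j\to1$ in $W^{1,2}_{loc}$. Hence $R_g=|A|^2=0$ along $\Sigma$. Since the sequence is minimizing,
\[
\int\tfrac52\langle\nabla\phi_j,\nabla\psi\rangle+R_h\phi_j\psi\to0\qquad\text{for all }\psi\in\cT_0 .
\]
Thus $R_h=0$. It follows that $\cE(h)=0$ and $m=0$, and \eqref{eq:gauss} gives $\Ric_g(\nu,\nu)=0$.

Next we remove the singular set. By Corollary \ref{cor:cpt}, each tangent cone of $\Sigma$ is induced by a totally geodesic proper immersion into $\R^{n+1}\setminus Z$, where $\dim_{\cH}Z\le n-3$. Each component of this immersion maps into a hyperplane $\Pi$, and covers the connected set $\Pi\setminus Z$. So every tangent cone is planar. By Theorem \ref{thm:reg}, $\sing\Sigma=\emptyset$. In particular $h$ is complete.

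Finally we use the usual Ricci deformation. Let $0\le\chi\in C_c^\infty(\Sigma)$ and $h_s=h-s\chi\Ric_h$ for small $s>0$. These metrics are complete and have zero mass, so $\cE(h_s)\le0$ by Theorem \ref{thm:pmt}. On the other hand, $R_{h_s}=O(s)$ is supported in $\spt\chi$, and
\[
\int R_{h_s}\,d\mu_{h_s}=s\int\chi|\Ric_h|^2+O(s^2).
\]
Expanding $\phi^2$ about $1$ and using \eqref{eq:sob} with $X=\|\nabla\phi\|_{L^2}$, we find
\[
0\ge\cE(h_s)\ge\int R_{h_s}\,d\mu_{h_s}+\inf_{X\ge0}\big(2X^2-Cs(X+X^2)\big)\ge s\int\chi|\Ric_h|^2-C's^2 .
\]
Hence $\Ric_h=0$. Because of the AF end, the asymptotic volume ratio of $h$ is at least $1$. By the Bishop--Gromov theorem, $(\Sigma,h)$ is isometric to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:decay}, $F$ is an AF end of mass zero. Strong stability and \eqref{eq:mass} give $0\le\cQ(\Sigma,F)\le0$. So equality holds in Theorem \ref{thm:mass}.
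\end{proof}

\subsection{Sharpness}

\begin{example}[The size of the singular set]\label{ex:branch}
Let $\cS$ be a round $(n-2)$-sphere in $\R^n\subset\R^{n+1}$, so that $\cH^{n-2}(\cS)<\infty$. Let $\Sigma$ be the connected double cover of $\R^n\setminus\cS$. It is a totally geodesic minimal hypersurface of Euclidean space with singular set $\cS$, and it has two Euclidean ends. Let $F$ be one of them.

Every $\phi\in\cT_1$ equals $1$ far out in one end and $0$ far out in the other. The Sobolev inequalities of the two ends and the Poincar\'e inequality give $\cQ(\Sigma,F)>0=m$. So $\Sigma$ is strongly stable and violates \eqref{eq:mass}. Although its image is flat, $\Sigma$ is branched along $\cS$. It does not extend as an immersion, and it is not isometric to an open subset of $\R^n$.
\end{example}

In the next two examples $M=\R^n\times\R$ has coordinates $(x,z)$, $\Sigma=\{z=0\}$, and $v(x)=(1+|x|^2)^{\frac{2-n}2}$. Note that $\Delta v<0$.

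\begin{example}[The order of decay]\label{ex:decay}
Let $\zeta$ be the cut-off in Lemma \ref{lem:blow}, and put
\[
g=\Big(1+\zeta\big(\tfrac{z^2}{1+|x|^2}\big)\,v(x)\Big)^{\frac4{n-2}}dx^2+dz^2 .
\]
This metric decays at order $n-2$ and is a product near $\Sigma$. So $A=0$ and $\Ric_g(\nu,\nu)=0$, and $\Sigma$ is strongly stable. But $R_g=R_h>0$ along $\Sigma$. The same threshold appears in \cite{EK23}.
\end{example}

\begin{example}[The constant]\label{ex:const}
For small $\epsilon$ of either sign, let $h=(1+\epsilon v)^{\frac4{n-2}}\delta$. Then $m=2\epsilon$ and $\int R_h=2(n-1)\omega_{n-1}m+O(\epsilon^2)$. In the complete metric $g=e^{z^2R_h/(2n)}h+dz^2$ we have $A=0$, $\Ric_g(\nu,\nu)=-\frac12R_h$ and $R_g=0$ along $\Sigma$. By \eqref{eq:sob},
\[
\cQ=\tfrac12\int R_h+O(\epsilon^2)=(n-1)\omega_{n-1}m+O(m^2).
\]
Since $m$ takes both signs, \eqref{eq:mass} holds with no other constant.
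\end{example}

\appendix

\section{An inequality for trace-free matrices}

\begin{lemma}\label{lem:alg}
Let $B$ be a trace-free symmetric endomorphism of $\R^2\oplus\R^{n-2}$, and let $e,e_4,\dots,e_n$ be an orthonormal basis of $\R^{n-2}$. Let $0<s\le1$ and $\omega=y+\lambda e$, where $y\in\R^2$, $|y|^2=1-s^2$ and $|\lambda|\le s$. Then
\[
2|B\omega|^2\le|B|^2+\frac1{s^2}\Big(\frac23|Be|^2+2n\sum_{i=4}^n|Be_i|^2\Big).
\]
\end{lemma}

\begin{proof}
The left side is convex in $\lambda$, so we may assume $|\lambda|=s$, that is, $|\omega|=1$. We must show that $\tr(LB^2)\ge0$, where
\[
L=\mathrm{Id}-2\,\omega\otimes\omega+\frac2{3s^2}\,e\otimes e+\frac{2n}{s^2}\sum_{i=4}^ne_i\otimes e_i .
\]
On a $2$-plane in $\R^2\oplus\R e$ containing $\omega$ and $e$, the map $L$ has trace $\frac2{3s^2}$ and determinant
\[
-1+\frac2{3s^2}(2s^2-1)=\frac{s^2-2}{3s^2}<0 .
\]
Its other eigenvalues are $1$ and, $n-3$ times, $1+2n/s^2$. So the eigenvalues satisfy $\mu_1<0<\mu_2,\dots,\mu_n$ and
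\[
\sum_{i=1}^n\frac1{\mu_i}=-\frac2{2-s^2}+1+\frac{(n-3)s^2}{2n+s^2}\le-\frac{s^2}2+\frac{s^2}2=0 .
\]
In particular $\mu_i\ge|\mu_1|$ for $i\ge2$. In an eigenbasis of $L$,
\[
\tr(LB^2)=\sum_i\mu_iB_{ii}^2+\sum_{i<j}(\mu_i+\mu_j)B_{ij}^2 .
\]
The second sum is nonnegative. So is the first, because
\[
B_{11}^2=\Big(\sum_{i\ge2}B_{ii}\Big)^2\le\Big(\sum_{i\ge2}\frac1{\mu_i}\Big)\sum_{i\ge2}\mu_iB_{ii}^2\le\frac1{|\mu_1|}\sum_{i\ge2}\mu_iB_{ii}^2 .\qedhere
\]
\end{proof}

\section{Decay of graphical ends}

The following fact is standard; compare \cite{EK23} and \cite[Remark 5.4]{HSY26}.

\begin{lemma}\label{lem:decay}
Suppose that $F$ is minimal and asymptotic to a hyperplane in an AF end of order $\tau>n-2$. Then $F$ is an AF end in the sense of Definition \ref{def:AF}, and its mass is zero.
\end{lemma}

\begin{proof}
Since $Du\to0$, the minimal surface equation has the form $a^{ij}\partial_{ij}u=O(r^{-\tau-1})$ with $a^{ij}\to\delta^{ij}$. Choose $b$ with $n-3<b<\min\{n-2,\tau-1\}$. For large $r$ we have $a^{ij}\partial_{ij}r^{-b}\le-cr^{-b-2}$. The maximum principle gives $u-z_0=O(r^{-b})$.

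Rescaled $W^{2,p}$ and Schauder estimates give $|Du|+r|D^2u|=O(r^{-b-1})$. Differentiating the equation once and applying the $W^{2,n}$ estimate gives $\|D^3u\|_{L^n(\{r<|x|<2r\})}=O(r^{-b-2})$. So the induced metric satisfies the decay conditions of Definition \ref{def:AF} with $\tau'=b+1>n-2$. The integral of $|R_h|$ over $\{r<|x|<2r\}$ and the mass integral over $\{|x|=r\}$ are both $O(r^{n-2-\tau'})$. Hence $R_h\in L^1(F)$ and $m=0$.
\end{proof}

\end{document}
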